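# On Deciding Termination of Integer Linear Loops by Rounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of whether a simple linear loop

$$\boldsymbol x\leftarrow\boldsymbol u\,;\ \textit{while } B\boldsymbol x\ge\boldsymbol c\ \textit{ do }\ \boldsymbol x\leftarrow A\boldsymbol x+\boldsymbol a$$

with integer coefficients halts from every integer vector $\boldsymbol u$. Ouaknine, Sousa Pinto and Worrell decided this in exponential space for diagonalisable $A$, and in polynomial space in dimension at most 4. We give a short proof of a polynomial-space bound for every $A$, which contains both results. The main step is to round the coefficients of an interpolation polynomial. The proof uses no Diophantine approximation, multiplicative relations between eigenvalues, geometry of numbers or quantifier elimination.

## 1 Introduction

Loops with affine assignments and linear tests are a basic test case for termination analysis. A *simple linear loop* is a program

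$$\mathsf{P1}:\quad \boldsymbol x\leftarrow\boldsymbol u\,;\ \textit{while } B\boldsymbol x\ge\boldsymbol c\ \textit{ do }\ \boldsymbol x\leftarrow A\boldsymbol x+\boldsymbol a$$

in $d$ variables, where $A,B,\boldsymbol a,\boldsymbol c$ have integer entries written in binary. It *terminates on* a set $S$ if no $\boldsymbol u\in S$ gives an infinite run. Decidability of termination is due to Tiwari [16] for $S=\mathbb R^d$ and to Braverman [3] for $S=\mathbb Q^d$. For $S=\mathbb Z^d$, the main theorem of Ouaknine, Sousa Pinto and Worrell [11] gives an exponential-space procedure when $A$ is diagonalisable and a polynomial-space procedure when $d\le4$. We give an elementary proof of that theorem, without either hypothesis.

Along a run, the slack of each guard inequality is a linear combination of terms $n^k\lambda^n$. The difficult case arises when a positive term competes with oscillating terms of the same order of growth. The approach of [11] determines the outcome of this competition, and that is what calls for deep number theory.

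We show that the outcome does not matter. If the slack grows exponentially, we can move to another integer point at which the positive coefficient is arbitrarily large while its competitors stay bounded. If it does not grow exponentially, it is eventually a polynomial on each residue class of a suitable modulus, and the move leaves these polynomials unchanged. What remains is linear and integer programming.

### 1.1 Related Work

The proof in [11] first makes the update matrix non-degenerate. It describes the closure of an orbit in a torus, using Masser's bound on multiplicative relations and Kronecker's approximation theorem. It controls lower-order terms with the $S$-units and Skolem–Mahler–Lech theorems. Finally, it eliminates quantifiers and applies the Khachiyan–Porkolab theorem on integer points in convex semi-algebraic sets.

The closest earlier argument known to us is that of Hosseini, Ouaknine and Worrell [7], who proved decidability for arbitrary $A$; see also the survey [1]. We take from them the idea of exchanging a borderline initial value for a better integer point built from its orbit. They find that point with Khinchine's flatness theorem. This dispenses with $S$-units, but their proof keeps the non-degeneracy reduction and the theorems of Masser, Kronecker and Khachiyan–Porkolab. Here one formula, (4.2), replaces the flatness argument. Since it makes the margin of positivity arbitrarily large, the other tools are no longer needed.

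Several further ideas are borrowed. The role of positive eigenvalues goes back to [16]. Eventual non-termination and the passage to rational subspaces come from [3]. Frohn and Giesl [5] use lexicographic sign conditions, as we do in Section 5, for triangular loops. For nondeterministic constraint loops, Wang and Tan [17] round executions that have enough slack, and use certificates with a separate number field for each growth rate.

Zhao, Zhao and Gan [18, Theorem 65] recently announced a polynomial-space algorithm for deterministic constraint loops whose update stays within bounded distance of an integer linear map. That class contains $\mathsf{P1}$, so we claim no priority for the polynomial-space bound itself. We have not seen their proof or their appendix on periodic guards, and cannot exclude an overlap with them. Our comparisons of method are with [11] and [7]. No result of the papers discussed here is used below.

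## 2 Overview of Main Results

We prove the following.

**Theorem 2.1.** *Termination of $\mathsf{P1}$ on $\mathbb Z^d$ is decidable in polynomial space, with no restriction on $A$ or $d$. More precisely, the problem lies in $\Pi_2^{\mathrm p}$, and it lies in* **coNP** *for each fixed $d$.*

We first homogenise. Put $D=d+1$ and

$$M=\begin{pmatrix}A&\boldsymbol a\\0&1\end{pmatrix},\qquad \boldsymbol e^T=(0,\dots,0,1),$$

so that $\boldsymbol e^TM=\boldsymbol e^T$. Let $\boldsymbol g_1^T,\dots,\boldsymbol g_m^T$ be the rows of $(B\ \ {-\boldsymbol c})$. The *$i$-th guard sequence* of $\boldsymbol z\in\mathbb Q^D$ is $\langle\boldsymbol g_i^TM^n\boldsymbol z:n\in\mathbb N\rangle$. A sequence is *ultimately non-negative* if it has only finitely many negative terms.

Call $\boldsymbol z\in\mathbb Z^D$ *eventually non-terminating* if $\boldsymbol e^T\boldsymbol z=1$ and all its guard sequences are ultimately non-negative. Such a point exists if and only if $\mathsf{P1}$ has an infinite integer run, since we may discard an initial segment of its orbit.

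Let $\Lambda$ be the set of non-zero eigenvalues of $M$. It contains $1$. For $n\ge D$ we have the usual closed form

$$\boldsymbol g_i^TM^n\boldsymbol z=\sum_{\lambda\in\Lambda}\sum_{k=0}^{D-1}\alpha_{i,\lambda,k}(\boldsymbol z)\,n^k\lambda^n. \tag{2.1}$$

Each $\alpha_{i,\lambda,k}$ is a uniquely determined linear form with coefficients in $\mathbb Q(\lambda)$, and every automorphism $\tau$ of $\overline{\mathbb Q}$ maps it to $\alpha_{i,\tau(\lambda),k}$ (see Section 7.1). The *rate* of the term $n^k\lambda^n$ is the pair $(|\lambda|,k)$. We order rates lexicographically, which is to say by order of growth.

A *profile* assigns to each guard $i$ a rate $(\rho_i,k_i)$, where $\rho_i\ge1$ is a real eigenvalue of $M$ and $0\le k_i<D$. Guard $i$ is *slow* if $\rho_i=1$ and *fast* otherwise. The rational vectors that respect these limits on growth form the subspace

$$U=\{\boldsymbol z\in\mathbb Q^D:\ \alpha_{i,\lambda,k}(\boldsymbol z)=0\ \text{ for all } i,\lambda,k \text{ with }(|\lambda|,k)>(\rho_i,k_i)\}.$$

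Our main technical result is the following criterion.

**Proposition 2.2.** *The loop $\mathsf{P1}$ has an infinite integer run if and only if some profile satisfies both of these conditions:*

1. *There is $\boldsymbol z\in U\cap\mathbb Z^D$ with $\boldsymbol e^T\boldsymbol z=1$ whose slow guard sequences are ultimately non-negative.*
2. *For each real eigenvalue $\rho>1$ there is $\boldsymbol v_\rho\in U$ such that $\alpha_{i,\rho,k_i}(\boldsymbol v_\rho)>0$ for all $i$ with $\rho_i=\rho$.*

Condition 1 imposes no sign on the fast guards. Condition 2 mentions neither integrality nor the size of the oscillating terms. Section 3 collects three elementary lemmas, Section 4 proves the criterion, and Section 5 shows how to test it.

## 3 Growth of Guard Sequences

The first lemma is a classical fact of Pringsheim type; compare [3, Lemma 4].

**Lemma 3.1.** *Suppose the $i$-th guard sequence of $\boldsymbol z$ is ultimately non-negative, and $(\rho,k)$ is the largest rate of a term with non-zero coefficient in (2.1). Then $\rho\in\Lambda$ and $\alpha_{i,\rho,k}(\boldsymbol z)>0$.*

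*Proof.* For $|\omega|=1$, put $\gamma_\omega=\alpha_{i,\rho\omega,k}(\boldsymbol z)$ if $\rho\omega\in\Lambda$, and $\gamma_\omega=0$ otherwise. Then

$$y_n:=\frac{\boldsymbol g_i^TM^n\boldsymbol z}{n^k\rho^n}=\sum_\omega\gamma_\omega\omega^n+o(1).$$

If $|\zeta|=1$ and $\zeta\neq1$, the averages of the powers of $\zeta$ tend to $0$. Hence

$$\gamma_\omega=\lim_{N\to\infty}\frac1N\sum_{n=1}^Ny_n\omega^{-n}.$$

Since $y_n\ge0$ for large $n$, this gives $|\gamma_\omega|\le\gamma_1$ for every $\omega$. Some $\gamma_\omega$ is non-zero, so $\gamma_1>0$. ∎

For the next two lemmas, fix a profile and its subspace $U$.

**Lemma 3.2.** *Let $\boldsymbol z\in U$ and $p\in\mathbb Z[t]$. Then $p(M)\boldsymbol z\in U$, and*

$$\alpha_{i,\lambda,k_i}(p(M)\boldsymbol z)=p(\lambda)\,\alpha_{i,\lambda,k_i}(\boldsymbol z)\qquad\text{whenever }|\lambda|=\rho_i.$$

*Proof.* Replacing $n$ by $n+1$ in (2.1) and comparing coefficients gives

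$$\alpha_{i,\lambda,k}(M\boldsymbol z)=\lambda\sum_{j\ge k}\binom jk\alpha_{i,\lambda,j}(\boldsymbol z).$$

If $(|\lambda|,k)\ge(\rho_i,k_i)$, the summands with $j>k$ vanish, leaving $\lambda\,\alpha_{i,\lambda,k}(\boldsymbol z)$. This proves both claims for $p=t$. The general case follows by iteration and linearity. ∎

Now put

$$L=(2D^2)!\,,\qquad h(t)=(t^L-1)^D.$$

Note that $h(1)=0$ and that $h(\rho)>0$ for $\rho>1$.

**Lemma 3.3.** *Let $\boldsymbol z\in U$ and let $i$ be slow. Then $\alpha_{i,\lambda,k}(\boldsymbol z)\ne0$ implies $\lambda^L=1$. Consequently $\boldsymbol g_i^TM^nh(M)\boldsymbol z=0$ for all $n\ge D$.*

*Proof.* Suppose $\alpha_{i,\lambda,k}(\boldsymbol z)\ne0$. As $\boldsymbol z$ is rational, the same holds with $\lambda$ replaced by any Galois conjugate. By the definition of $U$, all these conjugates have modulus at most $1$.

We now use Kronecker's argument on roots of unity [8]. The powers of $\lambda$ are algebraic integers of degree at most $D$ whose conjugates lie in the closed unit disc. Their minimal polynomials have bounded integer coefficients, so two of the powers coincide. Thus $\lambda$ is a root of unity. Its order $s$ satisfies $\sqrt{s/2}\le\varphi(s)\le D$, so $s$ divides $L$.

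For $n\ge D$, the guard sequence of $\boldsymbol z$ is therefore a polynomial of degree less than $D$ on each residue class modulo $L$. Its $D$-th difference with step $L$ vanishes, and this difference is $\boldsymbol g_i^TM^nh(M)\boldsymbol z$. ∎

## 4 A Criterion for Universal Termination

This section proves Proposition 2.2: an eventually non-terminating point exists exactly when some profile satisfies Conditions 1 and 2.

### 4.1 From a Run to a Profile

Let $\boldsymbol z$ be eventually non-terminating. If its $i$-th guard sequence has no non-zero term with $|\lambda|>1$, put $(\rho_i,k_i)=(1,D-1)$. Otherwise let $(\rho_i,k_i)$ be the largest rate of a non-zero term. In the latter case Lemma 3.1 shows that $\rho_i$ is an eigenvalue and that $\alpha_{i,\rho_i,k_i}(\boldsymbol z)>0$.

This defines a profile with $\boldsymbol z\in U$. The point $\boldsymbol z$ satisfies Condition 1, and Condition 2 holds with every $\boldsymbol v_\rho$ equal to $\boldsymbol z$.

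### 4.2 From a Profile to a Run

Let $\boldsymbol z$ and the $\boldsymbol v_\rho$ be as in Conditions 1 and 2, where $\rho$ ranges over the real eigenvalues greater than $1$. After scaling, we may assume that each $\boldsymbol v_\rho$ is an integer vector.

The interpolation polynomial

$$q_\rho(t)=\prod_{\lambda\in\Lambda\setminus\{\rho\}}\frac{t-\lambda}{\rho-\lambda}$$

has real coefficients, since $\Lambda\setminus\{\rho\}$ is closed under complex conjugation. For $N\in\mathbb N$ define

$$p_{\rho,N}=h\cdot\lfloor Nq_\rho\rfloor\in\mathbb Z[t],$$

where the floor is applied to each coefficient. Rounding changes each of at most $D$ coefficients by less than $1$. So for $\lambda\in\Lambda$, as $N\to\infty$,

$$p_{\rho,N}(\lambda)=\begin{cases}Nh(\rho)+O(1)&\text{if }\lambda=\rho,\\ O(1)&\text{otherwise.}\end{cases}\tag{4.1}$$

We claim that

$$\boldsymbol z_N=\boldsymbol z+\sum_\rho p_{\rho,N}(M)\,\boldsymbol v_\rho \tag{4.2}$$

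is eventually non-terminating for large $N$. It is an integer vector, and it lies in $U$ by Lemma 3.2. Also $\boldsymbol e^Th(M)=h(1)\boldsymbol e^T=0$, so $\boldsymbol e^T\boldsymbol z_N=1$. It remains to check the guards.

**Case I: guard $i$ is slow.** By Lemma 3.2, $\boldsymbol z_N-\boldsymbol z\in h(M)U$. By Lemma 3.3, the $i$-th guard sequences of $\boldsymbol z_N$ and $\boldsymbol z$ agree for $n\ge D$. The latter is ultimately non-negative by Condition 1.

**Case II: guard $i$ is fast.** For $\lambda\in\Lambda$ with $|\lambda|=\rho_i$, Lemma 3.2 gives

$$\gamma_\lambda(N):=\alpha_{i,\lambda,k_i}(\boldsymbol z_N)=\alpha_{i,\lambda,k_i}(\boldsymbol z)+\sum_\rho p_{\rho,N}(\lambda)\,\alpha_{i,\lambda,k_i}(\boldsymbol v_\rho).$$

If $\lambda\ne\rho_i$, then $\lambda$ is not a positive real, so $\gamma_\lambda(N)=O(1)$ by (4.1). On the other hand,

$$\gamma_{\rho_i}(N)=N\,h(\rho_i)\,\alpha_{i,\rho_i,k_i}(\boldsymbol v_{\rho_i})+O(1),$$

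which tends to $+\infty$ by Condition 2. Since $\boldsymbol z_N\in U$, no term of rate greater than $(\rho_i,k_i)$ occurs. Hence, for every sufficiently large $N$,

$$\liminf_{n\to\infty}\frac{\boldsymbol g_i^TM^n\boldsymbol z_N}{n^{k_i}\rho_i^n}\ \ge\ \gamma_{\rho_i}(N)-\sum_{|\lambda|=\rho_i,\ \lambda\ne\rho_i}|\gamma_\lambda(N)|\ >\ 0.$$

There are finitely many guards, so one value of $N$ serves for all of them. This proves the claim, and with it Proposition 2.2. ∎

## 5 Complexity Analysis

We use two textbook facts about linear inequalities.

**Minimal faces** [13, Theorem 8.4]. If a finite system $C\boldsymbol x\ge\boldsymbol b$ has a real solution, then it has a subsystem $C'\boldsymbol x\ge\boldsymbol b'$ such that $C'\boldsymbol x=\boldsymbol b'$ is solvable and all its solutions satisfy $C\boldsymbol x\ge\boldsymbol b$.

**Small solutions** ([6]; [13, Theorem 17.1]). Suppose a finite system $C\boldsymbol x\ge\boldsymbol b$ in $D$ unknowns has integer entries of absolute value at most $H$, where $H\ge1$. If it has an integer solution, then it has one with entries at most $(D+1)\,(D+1)!\,H^{D+1}$ in absolute value. The bound does not depend on the number of inequalities.

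**Proposition 5.1.** *The existence of a profile satisfying Conditions 1 and 2 is decidable in $\Sigma_2^{\mathrm p}$, and in* **NP** *for fixed $d$.*

*Proof.* The forms $\alpha_{i,\lambda,k}$ and the ordering of the rates are computable in polynomial time (Section 7.1). Guess a profile. For rational $\boldsymbol z$, expanding $\alpha_{i,\lambda,k}(\boldsymbol z)=0$ in the power basis of $\mathbb Q(\lambda)$ turns it into at most $D$ rational equations. This gives, in polynomial time, a rational linear system defining $U$. Let $U_{\mathbb R}$ be the real solution space of this rational system. Then $U$ is dense in $U_{\mathbb R}$.

**Condition 2.** By density and scaling, $\boldsymbol v_\rho$ exists if and only if the linear program

$$\boldsymbol v\in U_{\mathbb R},\qquad\alpha_{i,\rho,k_i}(\boldsymbol v)\ge1\quad\text{for all $i$ with }\rho_i=\rho$$

is feasible. Its coefficients lie in the real field $\mathbb Q(\rho)$, of degree at most $D$. Guess a subsystem as in the first fact, solve the corresponding equations over $\mathbb Q(\rho)$, and check that the solution found is feasible. Doing this for each $\rho$ tests Condition 2 in **NP**.

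**Condition 1.** For slow $i$, $0\le r<L$ and $0\le k<D$, put

$$\beta_{i,r,k}=\sum_{\lambda\in\Lambda,\ \lambda^L=1}\lambda^r\alpha_{i,\lambda,k}.$$

Each conjugacy class of eigenvalues contributes the trace from $\mathbb Q(\lambda)$ to $\mathbb Q$ of $\lambda^r\alpha_{i,\lambda,k}$. The number $r$ has polynomially many bits and can be reduced modulo the order of $\lambda$, which is at most $2D^2$. So $\beta_{i,r,k}$ is a rational linear form computable in polynomial time. In particular, its size is polynomially bounded, uniformly in $r$.

By Lemma 3.3, for $\boldsymbol z\in U$ and $n\ge D$ with $n\equiv r\pmod L$,

$$\boldsymbol g_i^TM^n\boldsymbol z=\sum_{k=0}^{D-1}\beta_{i,r,k}(\boldsymbol z)\,n^k.$$

Thus Condition 1 asks for $\boldsymbol z\in U\cap\mathbb Z^D$ with $\boldsymbol e^T\boldsymbol z=1$ such that

$$\big(\beta_{i,r,D-1}(\boldsymbol z),\dots,\beta_{i,r,0}(\boldsymbol z)\big)\ge_{\mathrm{lex}}\boldsymbol 0\qquad\text{for all slow $i$ and all }r<L.\tag{5.1}$$

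If such a $\boldsymbol z$ exists, then one of polynomial size does. Indeed, scale each form $\beta$ by a positive integer to clear its denominators. Impose $\beta(\boldsymbol x)\ge1$, $\beta(\boldsymbol x)=0$ or $\beta(\boldsymbol x)\le-1$ according to the sign of $\beta(\boldsymbol z)$. Add $\boldsymbol e^T\boldsymbol x=1$ and the equations of $U$, also with denominators cleared. The resulting system has entries of polynomial size and is satisfied by $\boldsymbol z$. All its solutions satisfy (5.1), and the second fact provides an integer solution of polynomial size.

We may therefore guess $\boldsymbol z$, check that $\boldsymbol z\in U$ and $\boldsymbol e^T\boldsymbol z=1$, and verify (5.1) for a universally chosen $r<L$.

The whole procedure consists of existential guesses of polynomial length, one universal choice of polynomial length, and a polynomial-time check. For fixed $d$ the number $L$ is constant, so all values of $r$ can be tried in turn. ∎

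Propositions 2.2 and 5.1, together with $\Pi_2^{\mathrm p}\subseteq\mathbf{PSPACE}$, prove Theorem 2.1.

## 6 Conclusion

We have reduced termination on $\mathbb Z^d$ to integer linear constraints for the slow guards and real linear programs for the fast ones. Rounding an interpolation polynomial combines their solutions into a single integer run. This gives both parts of the main theorem of [11], for all update matrices. The bound $\Pi_2^{\mathrm p}$ is optimal, as Section 7.2 shows.

The method depends on being free to change the initial value. It therefore does not describe the set of all eventually non-terminating integer points, which [11] obtains in the diagonalisable case in addition to its main theorem. Nor does it decide termination from a given initial value.

## 7 Appendix

### 7.1 Computing with Eigenvalues

We record the standard facts used above; see [4] for background.

Let $E_\lambda$ be the projection onto the kernel of $(M-\lambda I)^D$ along its image. It has entries in $\mathbb Q(\lambda)$, and $\tau(E_\lambda)=E_{\tau(\lambda)}$ for every automorphism $\tau$ of $\overline{\mathbb Q}$. For $n\ge D$, the binomial theorem gives

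$$M^n=\sum_{\lambda\in\Lambda}\sum_{j=0}^{D-1}\binom nj\lambda^{n-j}(M-\lambda I)^jE_\lambda.$$

Expanding $\binom nj$ in powers of $n$ yields (2.1) and the stated action of $\tau$. The coefficients are unique because the sequences $n^k\lambda^n$ with $\lambda\neq0$ are linearly independent on every tail of $\mathbb N$.

In polynomial time one can factor the characteristic polynomial of $M$ [9] and approximate its roots to polynomially many bits [12]. Each field $\mathbb Q(\lambda)$ has degree at most $D$. In its power basis, arithmetic, traces and the solution of linear systems reduce to rational linear algebra of polynomial size. So the forms $\alpha_{i,\lambda,k}$ are computable in polynomial time.

Distinct roots of an integer polynomial are separated by at least $2^{-\ell}$, with $\ell$ polynomial in its degree and coefficient length [10]. Numerical approximation therefore decides signs in a real field $\mathbb Q(\rho)$ in polynomial time. It also compares the numbers $|\lambda|^2=\lambda\overline\lambda$, since all of them are eigenvalues of the integer matrix $M\otimes M$. No splitting field is constructed.

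### 7.2 A Matching Lower Bound

The following is not needed for Theorem 2.1. It uses the encoding of assignments by residues modulo primes, due to Stockmeyer and Meyer [15] and applied to linear recurrences in [2].

**Proposition 7.1.** *Termination on $\mathbb Z^d$ is $\Pi_2^{\mathrm p}$-hard, even when $A$ is a permutation matrix and hence diagonalisable.*

*Proof.* Deciding $\exists\boldsymbol y\,\forall\boldsymbol x\,(T_1\vee\dots\vee T_s)$, where each $T_l$ is a conjunction of at most three Boolean literals, is $\Sigma_2^{\mathrm p}$-hard [14]. Let $p_j$ be the $j$-th prime, and let $Q_l$ be the product of the $p_j$ for which $x_j$ occurs in $T_l$. Call $r\in\mathbb Z/Q_l$ *good* for $T_l$ if making $x_j$ true exactly when $p_j\mid r$ satisfies the $\boldsymbol x$-literals of $T_l$.

The loop has variables $\boldsymbol y$, which never change, and blocks $(X_{j,r})_{r\in\mathbb Z/p_j}$ and $(W_{l,r})_{r\in\mathbb Z/Q_l}$. In each block, the body moves the value at index $r$ to index $r+1$. The guard requires that:

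- all variables lie in $[0,1]$, and $\sum_rX_{j,r}=1$ for each $j$;
- $W_{l,r}\le X_{j,\,r\bmod p_j}$ whenever $p_j\mid Q_l$;
- $W_{l,r}$ is at most the value, $y_k$ or $1-y_k$, of each $\boldsymbol y$-literal of $T_l$;
- $\sum_l\sum_{r\text{ good for }T_l}W_{l,r}\ge1$.

This loop has polynomial size. In any integer state satisfying the guard, $\boldsymbol y$ and the assignment $x_j=X_{j,0}$ satisfy some $T_l$. By the Chinese remainder theorem, an infinite run visits every assignment to $\boldsymbol x$, so the formula is true.

Conversely, let $\boldsymbol y$ witness the formula. Set every $X_{j,0}$ to $1$, set $W_{l,0}$ to $1$ exactly when $\boldsymbol y$ satisfies the $\boldsymbol y$-literals of $T_l$, and set the remaining block variables to $0$. The first three requirements then hold forever. The fourth holds at time $n$ because some $T_l$ is satisfied when $x_j$ is made true exactly for $p_j\mid n$. ∎

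## References

[1] A. M. Ben-Amram, S. Genaim, J. Ouaknine and J. Worrell. Termination analysis of linear-constraint programs. arXiv:2509.06752, 2025.

[2] V. D. Blondel and N. Portier. The presence of a zero in an integer linear recurrent sequence is NP-hard to decide. *Linear Algebra Appl.* 351–352, 2002.

[3] M. Braverman. Termination of integer linear programs. In *CAV*, 2006.

[4] H. Cohen. *A Course in Computational Algebraic Number Theory*. Springer, 1993.

[5] F. Frohn and J. Giesl. Termination of triangular integer loops is decidable. In *CAV*, 2019. arXiv:1905.08664.

[6] J. von zur Gathen and M. Sieveking. A bound on solutions of linear integer equalities and inequalities. *Proc. Amer. Math. Soc.* 72, 1978.

[7] M. Hosseini, J. Ouaknine and J. Worrell. Termination of linear loops over the integers. In *ICALP*, 2019. arXiv:1902.07465.

[8] L. Kronecker. Zwei Sätze über Gleichungen mit ganzzahligen Coefficienten. *J. Reine Angew. Math.* 53, 1857.

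[9] A. K. Lenstra, H. W. Lenstra and L. Lovász. Factoring polynomials with rational coefficients. *Math. Ann.* 261, 1982.

[10] M. Mignotte. Some useful bounds. In *Computer Algebra: Symbolic and Algebraic Computation*. Springer, 1982.

[11] J. Ouaknine, J. Sousa Pinto and J. Worrell. On termination of integer linear loops. In *SODA*, 2015. arXiv:1407.1891.

[12] V. Y. Pan. Optimal and nearly optimal algorithms for approximating polynomial zeros. *Comput. Math. Appl.* 31, 1996.

[13] A. Schrijver. *Theory of Linear and Integer Programming*. Wiley, 1986.

[14] L. J. Stockmeyer. The polynomial-time hierarchy. *Theoret. Comput. Sci.* 3, 1976.

[15] L. J. Stockmeyer and A. R. Meyer. Word problems requiring exponential time. In *STOC*, 1973.

[16] A. Tiwari. Termination of linear programs. In *CAV*, 2004.

[17] X. Wang and H. Tan. The arithmetic of nontermination in linear constraint loops. arXiv:2612.23692, 2026.

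[18] Y. Zhao, T. Zhao and T. Gan. On the termination of linear constraint loops. arXiv:2612.20477, 2026.
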